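# Real surfaces fibred in curves of genus 2 and the Ragsdale–Viro inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inequality $h_1\le h^{1,1}$ holds for real regular elliptic surfaces without multiple fibres. We show that it fails for fibrations of genus 2, for every $p_g\ge4$, and by the largest possible amount up to an error of at most 2. For five residues of $p_g$ modulo 8 there is no error. We then obtain the exact maximum of $h_1$ over simply connected real surfaces with given Chern numbers, in a sector containing the Noether line. For five residues we also find the largest number of components of a real Horikawa surface.

**Résumé.** En recollant deux fibrations elliptiques réelles, on construit des fibrations de genre 2 qui réalisent l'égalité de Comessatti. On en déduit la valeur maximale exacte des nombres de Betti réels pour une infinité de nombres de Chern de surfaces de type général.

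## 1. Introduction

A real surface is a smooth complex projective surface $X$ with an anti-holomorphic involution. Its fixed set is denoted by $X(\mathbb R)$, and we put $h_i=\dim H_i(X(\mathbb R),\m Z/2)$. Starting from Ragsdale's conjecture on plane curves, Viro [Vi1] conjectured that a simply connected real surface satisfies
$$h_1\le h^{1,1}.\tag{1.1}$$
Kharlamov proved (1.1) for regular elliptic surfaces without multiple fibres. Mangolte [Ma] showed that equality occurs in each of their complex deformation classes.

The conjecture is false in general (Itenberg [It1], [It2]). The Smith–Thom and Comessatti inequalities give only $h_1\le h^{1,1}+p_g$. Brugallé [Br] proved that this bound is sharp to leading order for double planes; see also Renaudineau [Re]. Bihan [Bi] constructed a numerical quintic with the optimal value $h_1=47=h^{1,1}+2$. Here we determine the exact maximum for a two-parameter family of Chern numbers, which includes Bihan's case.

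**(1.2) Theorem.** *Let $p\ge3$ and $c\le p+3\lfloor p/2\rfloor-4$ be integers. There is a simply connected real surface with $p_g=p$ and $K^2=c$, fibred over $\mathbb P^1$ in curves of genus 2, such that*
$$h_1\ \ge\ h^{1,1}+2\lfloor p/2\rfloor-2 .$$
*It is minimal of general type when $c\ge 2p-4$.*

*If $p\not\equiv0,\pm1\pmod 8$, the right-hand side is the maximum of $h_1$ over all simply connected real surfaces with these invariants. For the other three residues, the maximum exceeds it by at most 2.*

A Horikawa surface is a minimal surface of general type with $K^2=2p_g-4$. For these surfaces the same construction answers Harnack's question on the number of components.

**(1.3) Theorem.** *Let $p\ge7$. If $p\not\equiv3,4,5\pmod 8$, the largest number of connected components of a real Horikawa surface with $p_g=p$ is*
$$\lfloor 9p/2\rfloor+6 .$$
*For the other three residues, it is this number or the next one.*

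*Remarks.* Simply connected surfaces with $p_g\le3$ satisfy (1.1), by Proposition 2.3. So genus 2 fibrations give counterexamples for every value of $p_g$ for which a counterexample can exist.

If $K^2$ is not divisible by 8, Horikawa surfaces with given $K^2$ form a single deformation class [Ho]. Each of them can then be deformed over $\mathbb C$ into the real surfaces constructed here.

The answer is incomplete for the exceptional residues. A larger value there would require a maximal or $(M-1)$-surface, and we neither construct nor exclude one. The corresponding problem for surfaces in $\mathbb P^3$ is not treated.

Both theorems follow from Theorem 5.1. It provides a fibration that attains Comessatti's lower bound for the Euler characteristic and has $\lfloor p/2\rfloor$ fibres without real points. We obtain it by gluing two trigonal curves, in the manner of Viro [Vi2].

Two ideas come from [Br]: perturbing a reducible curve of the form $(y-b)\bigl(y(y-b)+\cdots\bigr)$, and gluing along an odd row of the Newton polygon. Our trigonal curves are given by an explicit formula, and their intersection with the gluing line can be prescribed. This lets us account for every singular fibre, which an exact result requires.

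Section 2 derives the upper bounds from the classical restrictions. Section 3 reduces the problem to counting signed zeros of the discriminant of a sextic. Section 4 constructs the trigonal curves. Section 5 glues them and describes the resulting real surfaces.

## 2. Preliminaries: restrictions on Betti numbers

Let $X$ be a simply connected real surface with $X(\mathbb R)\neq\emptyset$. Write $p=p_g$ and $h=h^{1,1}$. Its Euler characteristic is $e(X)=2+2p+h$ and its signature is $\sigma=2+2p-h$. We use three classical facts, for which see [DKh].

1. *Smith–Thom:* $2h_0+h_1=e(X)-2d$ for an integer $d\ge0$.
2. *Lefschetz:* $\chi(X(\mathbb R))=2h_0-h_1=2-h+2w$, where $w$ is the dimension of the subspace of $H^{1,1}$ fixed by the involution. In particular $\chi(X(\mathbb R))\ge2-h$, which is Comessatti's inequality.
3. *Rokhlin and Gudkov–Krakhnov–Kharlamov:* $\chi(X(\mathbb R))\equiv\sigma\pmod{16}$ if $d=0$, and $\chi(X(\mathbb R))\equiv\sigma\pm2\pmod{16}$ if $d=1$.

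The first two facts give
$$h_1=h+p-(d+w),\qquad 2h_0=2+p+w-d.\tag{2.1}$$
Since $\chi(X(\mathbb R))-\sigma=2(w-p)$, the third becomes
$$d=0\ \Rightarrow\ w\equiv p,\qquad d=1\ \Rightarrow\ w\equiv p\pm1\pmod 8.\tag{2.2}$$

**(2.3) Proposition.** *One has $h_1\le h+2\lfloor p/2\rfloor$. If $p\not\equiv0,\pm1\pmod8$, then $h_1\le h+2\lfloor p/2\rfloor-2$.*

*Proof.* By (2.1), $d+w\equiv p\pmod 2$. By (2.2), $d+w=0$ forces $p\equiv0\pmod 8$, and $d+w=1$ forces $p\equiv\pm1\pmod 8$. Both bounds now follow from (2.1). ∎

**(2.4) Proposition.** *A real Horikawa surface with $p\ge7$ satisfies $h_0\le\lfloor9p/2\rfloor+7$. Equality requires $p\equiv3,4$ or $5\pmod 8$.*

*Proof.* By [Ho], the surface is simply connected and its canonical map has degree 2 onto a smooth rational normal scroll. Noether's formula gives $h=8p+14$.

The ruling of the scroll by lines is unique, so the real structure preserves it. The canonical class and the class of the pulled-back ruling are independent, and the involution acts on both by $-1$. Hence $v=h-w\ge2$.

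By (2.1), $2h_0=9p+16-(v+d)$, which gives the bound. Equality means $(v,d)=(2,0)$ for even $p$, and $(v,d)=(3,0)$ or $(2,1)$ for odd $p$. Since $w\equiv6-v\pmod 8$, (2.2) gives respectively $p\equiv4$, $p\equiv3$, and $p\equiv3$ or $5$. ∎

## 3. Real fibrations of genus 2

Fix integers $\alpha_+,\alpha_-\ge1$ and $k\ge0$, and put
$$p=\alpha_++\alpha_-,\qquad m=p+k+2,\qquad e_\pm=m-2-2\alpha_\pm .$$
Then $e_++e_-=2k$. We assume $p\geq3$ and $e_\pm\le\alpha_\pm$. It follows that $m-ie_\pm\ge2$ for $0\le i\le3$.

Let $\tau(x)$ be a real polynomial of degree $k$ with simple real roots. Consider two cubics with the same constant term,
$$G^\pm=g_0+g_1^\pm y+g_2^\pm y^2+g_3^\pm y^3,\qquad \deg_x g_0\le m,\quad \deg_x g_i^\pm\le m-ie_\pm ,$$
and form the sextic
$$F=g_3^+y^6+g_2^+y^5+g_1^+y^4+g_0y^3+g_1^-\tau^2y^2+g_2^-\tau^4y+g_3^-\tau^6.\tag{3.1}$$
Polynomials in $y$ are always viewed as binary forms of the indicated degree, so $y=\infty$ may be a root. Discriminants are taken with respect to $y$.

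The coefficient of $y^j$ in $F$ has degree at most $m+(3-j)e_+$. Thus $F=0$ is a curve $B$ on the ruled surface $\Sigma$ with charts $(x,y)$ and $(1/x,\,y/x^{e_+})$. The discriminant of $F$ is a section of $\mathcal O_{\mathbb P^1}(10m)$.

Since $m+3e_+$ is even, the equation $z^2=-F$ defines a double cover of $\Sigma$. Let $X_F$ be its minimal resolution and $\pi\colon X_F\to\mathbb P^1$ the projection to $x$.

**(3.2) Definition.** The sextic $F$ is *admissible* if:

1. at each root of $\tau$, we have $g_0\ne0$ and each cubic $G^\pm$ has three distinct roots;
2. the discriminant of $F$ has at least $10m-12k$ distinct zeros outside the roots of $\tau$.

Suppose $F$ is admissible. Near a root $x_0$ of $\tau$, three roots of $F$ tend to $0$, and their differences have order exactly 2 in $x-x_0$. The discriminant therefore vanishes to order 12 at $x_0$. Its remaining zeros are then exactly $10m-12k$ in number, and all are simple. Over each of them, $B$ is smooth with one simple vertical tangency, and $\pi$ has an irreducible fibre with one node.

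Over $x_0$, the double cover has one singular point, at $y=z=0$. Give $(x-x_0,y,z)$ the weights $(1,2,3)$. Condition 1 says that the singularity is simple elliptic of type $\tilde E_8$, and the weighted blow-up resolves it. The fibre of $\pi$ is the union of two smooth curves of genus 1 meeting transversally at one point.

Every singular fibre thus has exactly one node. Since the general fibre has Euler characteristic $-2$,
$$\#\{\text{singular fibres of }\pi\}=e(X_F)+4 .\tag{3.3}$$

**(3.4) Proposition.** *If $F$ is admissible, then $X_F$ is a simply connected minimal surface of general type with $p_g=p$ and $K^2=2p-4+k$.*

*Proof.* Keep $\tau$ fixed. Consider the complex sextics (3.1) that satisfy condition 1 and define a curve with no singularities besides the $k$ prescribed ones. They form a Zariski open subset of a vector space, over which the surfaces $X_F$ form a smooth proper family. It is therefore enough to find one simply connected member.

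Choose $x_*$ with $\tau(x_*)\neq0$, and require $F(x_*,y)$ to be a multiple of $y^6$. All the degree bounds are at least 2, so the base points of this linear system are just $(x_*,0)$ and the $k$ prescribed points. A general member satisfies condition 1. It is smooth at $(x_*,0)$, because $g_3^-$ has a simple zero at $x_*$. By Bertini's theorem it belongs to our open set.

The fibre over $x_*$ consists of two smooth rational curves meeting in one point, so it is simply connected. All fibres are reduced, so the fundamental group of a general fibre maps onto $\pi_1(X_F)$. This map factors through a neighbourhood of the fibre over $x_*$. Hence $\pi_1(X_F)=1$.

Before resolution, the double cover formulas give $\chi(\mathcal O)=m-1$ and $K^2=2m-8$. The minimal resolution of each $\tilde E_8$ point lowers both numbers by 1 ([BPV, V.22], [Pe]). So $p_g=m-k-2=p$ and $K^2=2p-4+k$.

Finally, consider the forms $y\,dx\wedge dy/z$ and $\tau\,dx\wedge dy/z$. They are regular over $x=\infty$ because $\alpha_+\ge1$ and $\alpha_-\ge1$ respectively. They are regular over the $\tilde E_8$ points because they have positive weight. They have no common zero on a general fibre, so a smooth rational $(-1)$-curve would have to lie in a fibre. The fibres contain no such curve. Thus $X_F$ is minimal, and it is of general type since $p_g>0$ and $K^2>0$. ∎

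Now let $F$ be real and admissible. At a real simple zero $x_0$ of the discriminant, write $F(x_0,\cdot)=L^2R$ with $L$ a real linear form. We call $x_0$ *positive* or *negative* according to the sign of $R$ at the root of $L$. The real singular fibres are as follows.

| Point of the base | Node of the fibre | Critical point of $\pi$ on $X_F(\mathbb R)$ |
|---|---|---|
| positive zero | isolated real point | extremum |
| negative zero | two real branches | saddle |
| root of $\tau$ | two real branches | saddle |

In the last row, the two components are the exceptional curve and the strict transform of the fibre, so both are real.

The map $\pi\colon X_F(\mathbb R)\to\mathbb P^1(\mathbb R)$ is a circle-valued Morse function. Let $\nu_+$ be the number of positive zeros and $\nu_{\mathbb C}$ the number of non-real zeros of the discriminant. The table and (3.3) give
$$\chi(X_F(\mathbb R))=2\nu_++\nu_{\mathbb C}-e(X_F)-4.\tag{3.5}$$

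## 4. Real trigonal curves

Let $G=g_0+g_1y+g_2y^2+g_3y^3$ be real. Let $x_0$ be a real point where $g_0\neq0$ and $G$ has one double and one simple root. Write the quartic $yG(x_0,y)$ as $L^2R$. Again we call $x_0$ *positive* or *negative* according to the sign of $R$ at the root of $L$.

**(4.1) Proposition.** *Let $\alpha\ge1$ and $\beta\ge0$. Put $e=\alpha-\beta$ and $m=2\alpha+2+e$, and assume $m\ge\alpha$. Let $g_0$ be a real polynomial of degree $m$ with real roots $x_1<\dots<x_m$. There is a real cubic $G$ with constant term $g_0$ and $\deg g_i\le m-ie$ such that:*

1. *its discriminant has $4m-6e$ simple real zeros, none of which is a root of $g_0$, and exactly two of them are positive;*
2. *for $i\le\alpha$, the quadratic form $g_1+g_2y+g_3y^2$ is positive definite at $x_i$;*
3. *for $i>\alpha$, we have $g_1(x_i)<0$;*
4. *$g_3>0$ on $[x_1,x_\alpha]$, and for $i<\alpha$ the interval $(x_i,x_{i+1})$ contains exactly two zeros of the discriminant, both negative.*

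The discriminant has degree at most $4m-6e=6\alpha+2\beta+8$, so property 1 accounts for all its zeros.

*Proof.* Choose a bounded open interval $I$ that contains $x_1,\dots,x_\alpha$ and whose closure contains no other root of $g_0$. Choose real polynomials as follows:

- $u$ has degree 2, vanishes at the endpoints of $I$, and is positive on $I$;
- $g_0=-ab$, where $b$ has roots $x_1,\dots,x_\alpha$ and $a>0$ on $\bar I$;
- $q$ has degree $\beta$, is positive on $\bar I$, and has simple real roots different from those of $a$.

Both $aq$ and $ub^2$ have degree $2\alpha+2$. Put
$$\ell=qy-b,\qquad E=suy\ell+\delta uby+a=suq\,y^2-(s-\delta)ub\,y+a,$$
$$G=\ell E-\eta\,(1+x^2)^{\beta+1}y^3.\tag{4.2}$$
We choose first $\delta>0$ small, then $s$ large, then $\eta>0$ small. The constant term of $G$ is $g_0$, and the degree bounds hold.

We first study the case $\eta=0$. The discriminant of $\ell E$ is $D^2\,u\,H$, where
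$$D=q\,(aq+\delta ub^2),\qquad H=(s-\delta)^2ub^2-4s\,aq .$$
Here $D$ is the resultant of $\ell$ and $E$, and $uH$ is the discriminant of $E$.

*Zeros of $u$.* At an endpoint of $I$, the form $E=a$ has a double root at $y=\infty$. The remaining factor of $y\ell E$ is $ay(qy-b)$, whose leading coefficient $aq$ is positive. These two zeros are positive.

*Zeros of $H$.* The polynomial $H$ is negative at the $\alpha+2$ roots of $ub$. These cut $I$ into $\alpha+1$ intervals. For large $s$, $H$ is positive at the midpoint of each. So $H$ has two simple zeros in each interval and no others.

At such a zero, $E$ is a positive multiple of a square. Its root $(1-\delta/s)\,b/(2q)$ lies strictly between $0$ and $b/q$, where $y\ell<0$. These $2\alpha+2$ zeros are negative.

*Zeros of $D$.* The roots of $aq$ are real, simple and outside $\bar I$. For small $\delta$ the same holds for $aq+\delta ub^2$, which has no root in common with $aq$. Hence $D$ has $2\alpha+\beta+2$ simple real zeros. At each of them $u<0$ and $g_0\neq0$.

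At such a zero, the quadratic form $\delta uby+a$ equals $\ell\ell_0$ for a linear form $\ell_0$ independent of $s$. Therefore
$$y\ell E=\ell^2\,(suy^2+y\ell_0).$$
The root of $\ell$ is not $y=0$, so for large $s$ the second factor is negative at that root. These zeros are negative.

We now take $\eta>0$ small. The $2\alpha+4$ simple zeros of $uH$ persist with their signs.

Let $x_0$ be a zero of $D$. For $\eta=0$ the discriminant is positive on both sides of $x_0$, since the three roots are real and distinct there. For $\eta>0$, the quartic
$$yG=y\ell E-\eta(1+x^2)^{\beta+1}y^4$$
at $x=x_0$ is strictly negative near the former double root. That root has therefore split into two non-real roots, and the discriminant at $x_0$ is negative. So $x_0$ splits into two real zeros of the discriminant. Both are negative, by continuity.

We have found
$$(2\alpha+4)+2(2\alpha+\beta+2)=4m-6e$$
distinct real zeros. This proves property 1.

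The other properties are open, so they can be checked at $\eta=0$. There $g_1=aq+(s-\delta)ub^2$ and $g_3=suq^2$. At a root of $b$ we have $G/y=q(suqy^2+a)$, which gives 2. At a root of $a$, the coefficient $g_1$ has the sign of $u$, which gives 3. The formula for $g_3$ and the location of the zeros of $H$ give 4. ∎

## 5. Construction of extremal surfaces

**(5.1) Theorem.** *Let $p\ge3$, $r=\lfloor p/2\rfloor$ and $0\le k\le 3r-p$. There is a real admissible sextic $F$ such that $X=X_F$ satisfies*
$$p_g=p,\qquad K^2=2p-4+k,\qquad \chi(X(\mathbb R))=2-h^{1,1}.$$
*Moreover, $\pi$ has $r$ real fibres without real points, and $X$ has real points over each of the $r$ arcs into which they divide $\mathbb P^1(\mathbb R)$. In particular $h_0\ge r$.*

We first deduce the theorems of the introduction.

*Proof of Theorem 1.2.* If $c\ge2p-4$, apply Theorem 5.1 with $k=c-2p+4$. The surface is simply connected and minimal of general type by Proposition 3.4, and
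$$h_1=2h_0-\chi(X(\mathbb R))\ge h^{1,1}+2r-2 .$$
If $c<2p-4$, take $k=0$ and blow up $2p-4-c$ real points. Each blow-up raises both $h_1$ and $h^{1,1}$ by one. The upper bounds are those of Proposition 2.3. ∎

*Proof of Theorem 1.3.* Take $F$ from Theorem 5.1 with $k=0$. Let $X'$ be the same complex surface with the other real structure, given by $z^2=F$. Put $P=\{F\ge0\}\subset\Sigma(\mathbb R)$. Since $\chi(\Sigma(\mathbb R))=0$ and $h^{1,1}=8p+14$,
$$\chi(P)=-\tfrac12\chi(X(\mathbb R))=4p+6 .$$

The $r$ fibres of $X$ without real points give $r$ circles in $P$. Each annulus between consecutive circles contains points where $F<0$. So no non-empty union of these circles bounds in $P$, and $\dim H_1(P,\mathbb Z/2)\ge r$.

As $P$ has no closed component, it has at least $\chi(P)+r=\lfloor9p/2\rfloor+6$ components. The same holds for $X'(\mathbb R)$, which maps onto $P$. Proposition 2.4 gives the upper bound. ∎

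*Proof of Theorem 5.1.* In the notation of Section 3, take $\alpha_+=r$ and $\alpha_-=p-r$. The numbers
$$\beta_\pm=\alpha_\pm-e_\pm=3\alpha_\pm-p-k$$
are non-negative by hypothesis. Fix $g_0$ with $m$ real roots $x_1<\dots<x_m$. Let $G^\pm$ be the cubics given by Proposition 4.1 for $(\alpha_\pm,\beta_\pm)$.

The conclusions of that proposition are stable under small changes of $g_1^\pm,g_2^\pm,g_3^\pm$. We may therefore assume that the two discriminants have no common zero. Choose $\tau_0$ of degree $k$ with simple real roots, all outside $[x_1,x_m]$ and different from these zeros. Define $F$ by (3.1) with $\tau=\varepsilon\tau_0$, where $\varepsilon>0$ is small. Condition 1 of Definition 3.2 holds.

We find the zeros of the discriminant of $F$ by following simple vertical tangencies of $B$. These persist under small perturbations.

*Zeros coming from $G^+$.* As $\varepsilon\to0$, $F$ tends to $y^3G^+$. The vertical tangencies of $G^+=0$ are not on $y=0$. They give $4m-6e_+$ real zeros, with the same signs as for $G^+$.

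*Zeros coming from $G^-$.* Away from the roots of $\tau$, put $y'=\tau^2/y$. Then $(y'/\tau)^6F$ is the sextic (3.1) in the variable $y'$, with $G^+$ and $G^-$ exchanged. This gives $4m-6e_-$ real zeros, with the same signs as for $G^-$.

*Zeros coming from $g_0$.* Put $x=x_i+\varepsilon\xi$ and $y=\varepsilon v$. Locally uniformly for $\xi\in\mathbb C$ and $v\in\mathbb C^*$,
$$\frac{F}{\varepsilon y^3}\ \longrightarrow\ g_0'(x_i)\,\xi+A_i\,v+\frac{C_i}{v},\qquad A_i=g_1^+(x_i),\quad C_i=\tau_0(x_i)^2g_1^-(x_i).$$
The limit curve has two simple vertical tangencies, at
$$v^2=C_i/A_i,\qquad \xi=-2A_iv/g_0'(x_i).$$
If $A_iC_i<0$, they give two non-real zeros. If $A_iC_i>0$, they give two real zeros, one on each side of $x_i$. In that case, at a tangency $v=v_0$, the limit of $F/\varepsilon^4$ is $A_iv^2(v-v_0)^2$. So both zeros have the sign of $A_i$.

By properties 2 and 3 of Proposition 4.1, the two zeros near $x_i$ are:

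- positive for $i\le r$;
- non-real for $r<i\le p-r$;
- negative for $i>p-r$.

Altogether we have
$$(4m-6e_+)+(4m-6e_-)+2m=10m-12k$$
distinct zeros. So $F$ is admissible, and Proposition 3.4 gives $p_g$ and $K^2$. The count also gives $\nu_+=4+2r$ and $\nu_{\mathbb C}=2(p-2r)$. By (3.5),
$$\chi(X(\mathbb R))=2p+4-e(X)=2-h^{1,1}.$$

Finally, for $i\le r$,
$$F(x_i,y)=y^4\,(g_1^++g_2^+y+g_3^+y^2)+\tau^2\,(g_1^-y^2+g_2^-\tau^2y+g_3^-\tau^4).$$
This form is positive definite by property 2. Hence the fibres over $x_1,\dots,x_r$ have no real points. Each of the $r$ complementary arcs contains a positive zero, and the node above it is a real point of $X$. ∎

We end by describing the real part on the Noether line. Let $S_2$ denote the closed orientable surface of genus 2.

**(5.2) Proposition.** *For $k=0$, the real part of the surface just constructed consists of $r-1$ copies of $S_2$ and one further component, whose Euler characteristic is $2r-8p-14$.*

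*Proof.* The curve $B$ is smooth and ample, hence connected. It has $10m$ simple vertical tangencies, so its genus is $5m-5$.

The region $\{F\le0\}$ misses a fibre of $\Sigma(\mathbb R)$, so its components are planar. A component with $j$ boundary circles is covered by a closed connected surface of total Betti number $2j$. Harnack's bound for $B$ gives
$$2h_0+h_1\le2(5m-4)=10p+12 .$$
We also know that $2h_0-h_1=-8p-12$. Adding gives $h_0\le p/2$, so $h_0=r$. There is thus exactly one component over each of the $r$ arcs.

For $i<r$, the interval $(x_i,x_{i+1})$ contains two positive zeros. By property 4 of Proposition 4.1, it also contains four negative zeros. The component above it therefore has Euler characteristic $-2$. It avoids $y=\infty$, since $g_3^+>0$ on this interval. So the nowhere vanishing form $dx\wedge dy/z$ orients it, and it is $S_2$. The Euler characteristic of the last component follows by subtraction. ∎
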